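\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\preuve}{\noindent\textit{Proof.} }
\newcommand{\fin}{$\blacksquare$\medskip}
\title{Primitive ideals and isomorphisms of affine Hecke algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H(\R,q)$ be the affine Hecke algebra attached to a root datum $\R$ and a non-zero complex number $q$. For all $\R$, $q$ and $q'$, we decide when $H(\R,q)$ and $H(\R,q')$ are isomorphic, Morita equivalent or derived equivalent. The three conditions coincide, and they force $q'=q^{\pm1}$ unless all components of the root system have type $A_1$ or $B_2$. This completes the answer to a question of Iwahori. We locate the exceptional fibres of the primitive spectrum over the centre, and we show that they remember the lattice, the Weyl group and the parameter. The same method treats positive unequal parameters in rank at least three, gives the automorphism group in simply laced types, and applies to categories of representations of $p$-adic groups.
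\end{abstract}

\begin{center}\large\textbf{Introduction}\end{center}

By a theorem of Tits, the Hecke algebra of a finite Weyl group is isomorphic to the group algebra for all but finitely many values of the parameter. The affine case is different. Let $\R$ be a root datum with lattice $X$, root system $R\neq\emptyset$ and Weyl group $W$, and let $H(\R,q)$ be the Hecke algebra of $X\rtimes W$. Iwahori asked whether $H(\R,q)$ is isomorphic to $H(\R,1)=\C[X\rtimes W]$ (see \cite{SX}). Xi gave a negative answer in type $\widetilde A_2$ \cite{Xi}, and Yan proved that in this type the algebra determines $q$ up to inversion \cite{Yan}. Shoji and Xi \cite{SX} gave a negative answer for all $q\ne1$, provided that $R$ has no component $A_1$ and that $q$ does not have order $11$ or $13$ when $R$ has a component $E_8$. To our knowledge, two arbitrary parameters have been compared only in types $\widetilde A_1$ and $\widetilde A_2$.

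We solve this isomorphism problem in general (Theorem \ref{main}). The algebras $H(\R,q)$ and $H(\R,q')$ are isomorphic if and only if they are derived equivalent, and this happens exactly in the following cases:
\begin{itemize}
\item $q'=q^{\pm1}$;
\item all components of $R$ have type $A_1$, and $q,q'\neq-1$;
\item all components of $R$ have type $A_1$ or $B_2$, and $(q+q^{-1})(q'+q'^{-1})=4$.
\end{itemize}
We also recover the root datum when $q\neq\pm1$ and $R$ has no component $A_1$ (Theorem \ref{twodata}). We then treat positive unequal parameters (Theorem \ref{centre}) and compute automorphism groups (Theorem \ref{aut}). Finally, Karemaker showed that the category of smooth representations of $GL_2(F)$ does not depend on the $p$-adic field $F$ \cite{Kar}. We show that for $GL_n(F)$ with $n\geq3$, and for many other split groups, this category determines the cardinality of the residue field (Corollary \ref{padic}).

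Our starting point is the idea by which Launois computed the automorphism group of $U_q^+(B_2)$ \cite{Lau}. He compares the simple factor algebras lying over the points of the spectrum of the centre. Those over one particular hypersurface are unlike the others, so every automorphism preserves that hypersurface. For an affine Hecke algebra the exceptional hypersurface is the reducibility divisor $D$ of the principal series. It is not the branch divisor of the torus over the spectrum of the centre unless $q=1$, so it does not give back the torus directly. Instead, we attach to $D$ a differential form and show that its valuations of log discrepancy zero are exactly the toric ones. This recovers $X$ and $W$, and it makes the isomorphism of centres triangular. The parameters can then be read from subdiagrams of rank two or three.

Several other ideas are borrowed. The use of the non-Azumaya locus to control automorphisms is that of \cite{CPWZ}. Ingalls and Yasuda \cite{IY} studied the singularities of the centre of an order together with its ramification divisor. March\'e and Simon \cite{MS} computed automorphisms of character varieties from an intrinsic set of valuations.

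Some cases are left open. We do not recover the root datum when $q=-1$. For unequal parameters, we do not treat non-positive values or components of type $A_1$, $B_2$ or $G_2$.

\section{Affine Hecke algebras and some isomorphisms between them.}

All algebras and functors are $\C$-linear. We set $[z]:=z+z^{-1}$, and we write $f\sim g$ when $f\in\C^*g$.

\subsection{Basics on affine Hecke algebras.}

Let $\R=(X,R,X^\vee,R^\vee)$ be a reduced root datum with base $\Pi$, Weyl group $W$ and set of dominant weights $X^+$. We set $\T:=\mathrm{Hom}(X,\C^*)$. The algebra $S:=\C[\T]$ has basis $(\theta_x)_{x\in X}$, and $Z:=S^W$ has as a basis the orbit sums $(m_x)_{x\in X^+}$. For $\chi\in\T$, we denote by $t_\chi$ the translation $\theta_x\mapsto\chi(x)\theta_x$.

Replacing $(\alpha,\alpha^\vee)$ by $(\alpha/2,2\alpha^\vee)$ whenever $\alpha\in2X$ gives the \emph{primitive} root datum, which depends only on $X$ and $W$. We work with it unless the contrary is stated. A root is \emph{special} if $\alpha^\vee\in2X^\vee$. Special roots are short roots of components of type $B_n$ ($n\geq1$).

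A system of parameters consists of $W$-invariant functions $a,b:R\to\C^*$, with $b_\alpha=1$ unless $\alpha$ is special. It is \emph{positive} if all values are positive reals. We define
$$\begin{array}{l|c|c|c}
 & n_\alpha & d_\alpha & \Delta_\alpha\\ \hline
\alpha\mbox{ not special} & a_\alpha-\theta_\alpha & 1-\theta_\alpha & [\theta_\alpha]-[a_\alpha]\\
\alpha\mbox{ special} & (a_\alpha-\theta_\alpha)(b_\alpha+\theta_\alpha) & 1-\theta_{2\alpha} & ([\theta_\alpha]-[a_\alpha])([\theta_\alpha]+[b_\alpha])
\end{array}$$
and $c_\alpha:=n_\alpha/d_\alpha$. Note that $d_\alpha$ is a reduced equation of the fixed locus of $s_\alpha$ in $\T$, and that $n_\alpha n_{-\alpha}\sim\Delta_\alpha$.

The affine Hecke algebra $H$ is the subalgebra of $\C(\T)\rtimes W$ generated by $S$ and the elements
$$T_\alpha:=a_\alpha b_\alpha+c_\alpha(s_\alpha-1)\qquad(\alpha\in\Pi).$$
We recall from \cite{Lus} that the $T_\alpha$ satisfy the braid relations and $(T_\alpha+1)(T_\alpha-a_\alpha b_\alpha)=0$, that the products $(T_w)_{w\in W}$ form a basis of the left $S$-module $H$, and that the centre of $H$ is $Z$.

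The equal parameter algebra $H(\R,q)$ has $c_\alpha=(q-\theta_\alpha)/(1-\theta_\alpha)$ for the original roots. Thus $(a_\alpha,b_\alpha)=(q,1)$ if $\alpha$ has not been halved, and $(a_\alpha,b_\alpha)=(\sqrt q,\sqrt q)$ if it has.

We set $\Delta:=\prod_{\alpha>0}\Delta_\alpha\in Z$, and we write $\Delta^0$ for its value at $a=b=1$. The divisor of $\Delta^0$ on $\T/W$ is the reduced branch divisor of $\T\to\T/W$. The divisor of $\Delta$ on $\T/W$ is reduced if and only if $[a_\alpha]\neq-[b_\alpha]$ for all $\alpha$. For $H(\R,q)$ with $R\ne\emptyset$, this means $q\neq-1$. Objects attached to a second Hecke algebra $H'$ carry a prime.

\subsection{Two sources of isomorphisms.}

\begin{lem}\label{iso}
Suppose that $H$ and $H'$ have the same primitive root datum and that $t_\chi(\Delta)\sim\Delta'$ for some $\chi\in\T^W$. Then $H\simeq H'$. In particular, $H(\R,q)\simeq H(\R,q^{-1})$.
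\end{lem}
\preuve The map $t_\chi$ extends to $\C(\T)\rtimes W$. It exchanges $a_\alpha$ and $b_\alpha$ for the roots with $\chi(\alpha)=-1$, which are special, and it leaves the other parameters unchanged. So we may assume $\Delta\sim\Delta'$.

Replacing $(a_\alpha,b_\alpha)$ by $(-b_\alpha,-a_\alpha)$ on an orbit of special roots does not change $H$. It therefore suffices to treat the replacement of $a$ by $a^{-1}$ on one orbit $O$. Put $g:=\prod_{\alpha\in O,\,\alpha>0}(a-\theta_\alpha)$. This element commutes with $T_\alpha$ for $\alpha\in\Pi\setminus O$. For $\alpha\in\Pi\cap O$, a direct computation gives
$$g^{-1}T_\alpha g+a\theta_{-\alpha}T'_\alpha=ab+b\theta_{-\alpha}-\theta_{-\alpha}(b+\theta_\alpha)\in S.$$
Hence $g^{-1}Hg=H'$. \fin

\begin{prop}\label{exotic}
Let $q,q'\neq-1$. Suppose that all components of $R$ have type $A_1$, or that all have type $A_1$ or $B_2$ and $[q][q']=4$. Then $H(\R,q)\simeq H(\R,q')$.
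\end{prop}
\preuve By \cite{IM}, $H(\R,q)$ is the crossed product of the Hecke algebra of the affine Coxeter group by a group of diagram automorphisms. This group preserves each component of the affine diagram. Write each Coxeter generator as $\frac{q+1}2(\tau+\sigma)$, where $\tau:=\frac{q-1}{q+1}$. The quadratic relation becomes $\sigma^2=1$, so a component $\widetilde A_1$ does not involve $q$.

Since $\sigma\sigma'-\sigma'\sigma$ anticommutes with $\sigma$ and $\sigma'$, a braid relation of length four becomes
$$(\sigma\sigma'-\sigma'\sigma)(\sigma\sigma'+\sigma'\sigma+2\tau^2)=0.$$
In a component $\widetilde C_2$, changing the sign of the middle generator replaces $\tau^2$ by $-\tau^2$ and commutes with the diagram automorphism. Finally, $\tau^2=\frac{[q]-2}{[q]+2}$, so $\tau'^2=-\tau^2$ if and only if $[q][q']=4$. \fin

\section{Exceptional fibres of the primitive spectrum.}

In this section we show that a derived equivalence preserves the divisor $D:=\{\Delta=0\}\subset\T/W$. We then deduce that it is triangular on the centre.

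\subsection{The exceptional divisor.}

Set $N:=|W|$. The next result says that, in codimension one, $D$ is the locus over which $H$ has no primitive factor algebra $M_N(\C)$. It is a form of Kato's irreducibility criterion \cite{Kato}.

\begin{prop}\label{index}
Let $\p$ be a height one prime of $Z$. Then $H_\p$ is a subring of $\mathrm{End}_{Z_\p}(S_\p)\simeq M_N(Z_\p)$ of colength $\frac{N^2}{4}\mathrm{ord}_\p(\Delta)$. In particular, $H_\p$ is a matrix algebra over $Z_\p$ if and only if $\Delta\notin\p$.
\end{prop}
\preuve The algebra $H$ preserves $S$, because $d_\alpha$ divides $s_\alpha f-f$ for all $f\in S$. Let $(e_i)$ be a basis of $S_\p$ over the discrete valuation ring $Z_\p$. The dual basis $(e_i^*)$ is a basis of $\mathrm{End}_{Z_\p}(S_\p)$ as a left $S_\p$-module, and $w=\sum_i w(e_i)e_i^*$.

The square of $\det(w(e_i))$ is the norm of the different $\prod_{\alpha>0}d_\alpha$. So this determinant equals $\prod_{\alpha>0}d_\alpha^{N/2}$ up to a unit. The matrix expressing the $T_w$ in terms of the $w$ is triangular for the Bruhat order, with diagonal entries $\prod_{\alpha>0,\,w^{-1}\alpha<0}c_\alpha$. Its determinant is $\prod_{\alpha>0}c_\alpha^{N/2}$.

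Hence the determinant of $(T_w)$ in the basis $(e_i^*)$ is $g^{N/2}$ up to a unit, where $g:=\prod_{\alpha>0}n_\alpha$. The norm of $g$ is a scalar multiple of $\Delta^{N/2}$, which gives the colength. The last assertion follows because a matrix algebra over $Z_\p$ is a maximal order. \fin

By a derived equivalence we mean a triangulated equivalence of bounded derived categories of modules. By \cite{Ric}, it gives a tilting complex $P$ over $H$ with endomorphism ring $H'$, and the action of $Z$ on $P$ defines an isomorphism $\phi:Z\to Z'$. For an isomorphism or a Morita equivalence, $\phi$ is the usual map on centres.

\begin{cor}\label{invariance}
The isomorphism $\phi$ identifies $D$ and $D'$ as sets.
\end{cor}
\preuve Localising $P$ shows that $H_\p$ and $H'_{\phi(\p)}$ are derived equivalent. Over a discrete valuation ring, a complex is the sum of its shifted cohomology modules, so a tilting complex is a shifted free module. Hence, if one of the two algebras is a matrix algebra over its centre, so is the other. Now apply Proposition \ref{index}. \fin

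\subsection{Toric valuations.}

Let $\omega$ be an invariant volume form on $\T$. The form
$$\eta:=\frac{\Delta^0}{\Delta}\,\omega^{\otimes2}$$
is $W$-invariant, so it is a rational $2$-canonical form on $\T/W$. Its divisor there is $-\mathrm{div}(\Delta)$, since $\omega^{\otimes 2}$ has a simple pole along the branch divisor.

Let $v=r\cdot\mathrm{ord}_E$ be a divisorial valuation, with $r\in\Q_{>0}$. Its log discrepancy is $\ld_\eta(v):=r(\mathrm{ord}_E(\eta)+2)$. By the ramification formula, we may compute it on $\T/W$ or on $\T$.

For $\nu\in X^\vee_\Q$ and $f\in S$, let $\deg_\nu(f)$ be the maximum of $\langle x,\nu\rangle$ over the support of $f$. We call the valuations $-\deg_\nu$ \emph{toric}. Since $\Delta$ and $\Delta^0$ have the same Newton polytope, toric valuations have log discrepancy zero. Consider the converse condition:
$$(*)\qquad\ld_\eta(v)>0\mbox{ for every divisorial valuation $v$ that is not toric.}$$
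Applied to the prime divisors of $\T/W$, it implies that $\mathrm{div}(\Delta)$ is reduced.

\begin{prop}\label{star}
Condition $(*)$ holds for positive parameters, and for $H(\R,q)$ with $q\neq-1$.
\end{prop}
\preuve Call \emph{flat} a connected component of an intersection of hypersurfaces on which some $n_\alpha$ or $d_\alpha$ vanishes. For a flat $L$, let $i_L$ be the multiplicity of $\Delta$ minus that of $\Delta^0$ at a general point of $L$.\medskip

\noindent$\bullet$ Step 1: we have $i_L<2\,\codim L$.\medskip

For positive parameters, Opdam's theorem on residual cosets states that $i_L\leq\codim L$ for every coset $L$ of a subtorus \cite{Op1,Op2}. For $H(\R,1)$ we have $i_L=0$.

Now consider $H(\R,q)$ with $q\neq\pm1$. Let $\g$ be the semisimple Lie algebra whose roots are the original roots that are constant on $L$. Its rank $k$ is at most $\codim L$. A point of $L$ defines an inner automorphism of $\g$, with eigenspaces $\g_\lambda$, and
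$$i_L=\dim\g_q-(\dim\g_1-k).$$
For $x\in\g_q$ we have $[\g,x]\cap\g_q=[\g_1,x]$. By Richardson's tangent space argument \cite{Rich}, each of the finitely many nilpotent orbits therefore meets $\g_q$ in finitely many orbits of the connected group with Lie algebra $\g_1$. So the nilpotent elements of $\g_q$ form a variety of dimension at most $\dim\g_1$.

This variety is defined by the $k$ basic invariants. A quadratic one vanishes identically on $\g_q$, because $q^2\neq1$. Hence $\dim\g_q\leq\dim\g_1+k-1$, and $i_L\leq2k-1$.\medskip

\noindent$\bullet$ Step 2: conclusion.\medskip

Compactify $\T$ using a smooth complete fan that refines the Weyl chambers. Let $p$ be a point in the orbit of a cone $\sigma$, and use the chart $\mathbb A^{\dim\sigma}\times\T_\sigma$, where $\T_\sigma$ has character lattice $X\cap\sigma^\perp$. If $\alpha\notin\sigma^\perp$, then one of $\theta_{\pm\alpha}$ is regular and vanishes at $p$, so $\Delta^0_\alpha/\Delta_\alpha$ is a unit at $p$. The remaining factors of $\Delta^0/\Delta$ are functions on $\T_\sigma$, and they define a locally linear arrangement.

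Blow up the flats of this arrangement by increasing dimension. The divisor of $\eta$ is then supported on a simple normal crossing divisor \cite{DP}. The toric boundary components have log discrepancy $0$. The component attached to a flat $L$ has log discrepancy $2\,\codim L-i_L>0$. On such a model every divisorial valuation has non-negative log discrepancy, and it is zero only for valuations that are monomial in the components of log discrepancy zero \cite[\S2.1]{Kol}. These valuations are toric. \fin

\subsection{Triangularity.}

We write $z\preceq x$ if $x-z\in\Q_{\geq0}\Pi$. An automorphism $\psi$ of $Z$ is \emph{triangular with character} $\chi\in\T$ if, for all $x\in X^+$,
$$\psi(m_x)\in\chi(x)m_x+\sum_{z\prec x}\C m_z .$$

\begin{prop}\label{triangular}
Let $\phi:Z\to Z'$ be an isomorphism that identifies $D$ with $D'$, and assume that $H$ satisfies $(*)$.
\begin{enumerate}
\item The divisor of $\Delta'$ is reduced, and $\phi(\eta)\sim\eta'$.
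\item If $H'$ also satisfies $(*)$, then the two primitive based root data can be identified in such a way that $\phi$ is triangular and $\phi(\Delta)\sim\Delta'$.
\end{enumerate}
\end{prop}
\preuve 1. Since $\mathrm{div}(\Delta)$ is reduced, comparing divisors gives $\phi(\eta)=h\eta'$ with $h\in Z'$. For each toric valuation $v$ of $Z'$ we have $0\leq\ld_{h\eta'}(v)=v(h)$. So $h$ is constant, and both assertions follow.

2. By $(*)$, the map $\phi$ matches the toric valuations. On $Z$, these are parametrised by the dominant $\nu\in X_\Q^\vee$, and $\deg_\nu(m_x)=\langle x,\nu\rangle$. We obtain a homogeneous bijection $F$ between the two dominant cones, with $\deg_{\nu}\circ\phi=\deg_{F(\nu)}$.

Write $\nu_1\leq\nu_2$ if $\deg_{\nu_1}\leq\deg_{\nu_2}$ on the centre. Equivalently, $\langle x,\nu_1\rangle\leq\langle x,\nu_2\rangle$ for all dominant $x$. Then $F$ is an order isomorphism. The function $\langle x,F(\nu)\rangle=\deg_\nu\phi(m_x)$ is subadditive in $\nu$, so $F(\nu_1+\nu_2)\leq F(\nu_1)+F(\nu_2)$. The same inequality for $F^{-1}$ gives the reverse inequality. Thus $F$ is linear.

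Let $F^*$ be its transpose. The equality $\deg_\nu\phi(m_x)=\langle F^*x,\nu\rangle$, valid for all dominant $\nu$, says that $\phi(m_x)$ is a non-zero multiple of $m_{F^*x}$ plus lower terms. By symmetry, $F^*$ is an isomorphism $X\to X'$ that maps $X^+$ onto $X'^+$. It also maps $\Q_{\geq0}\Pi$ onto $\Q_{\geq0}\Pi'$, since these are the duals of the cones matched by $F$.

So $F^*$ matches the primitive simple roots, and it matches the walls of the dominant cones. A simple root lies on the positive side of its own wall only. Hence the simple coroots are matched as well, and we may use $F^*$ to identify the root data.

The leading coefficient of $\phi(m_x)$ is multiplicative in $x$, so it is a character. Finally, $\phi(\Delta)/\Delta'$ is a unit, and it is a scalar because the leading exponents agree. \fin

\section{Subdiagrams of rank two and three.}

Throughout this section, $H$ and $H'$ satisfy $(*)$ and have the same primitive root datum, and $\phi$ is a triangular automorphism of $Z$, with character $\chi$, such that $\phi(\Delta)\sim\Delta'$.

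\subsection{Restriction to a subdiagram.}

\begin{lem}\label{unipotent}
A triangular automorphism $\psi$ with trivial character and with $\psi(\Delta)\sim\Delta$ is the identity.
\end{lem}
\preuve Such a $\psi$ is locally unipotent and fixes $\Delta$. So $\partial:=\log\psi$ is a locally nilpotent derivation that kills $\Delta$. By Proposition \ref{triangular}, the group $\exp(\C\partial)$ multiplies $\eta$ by an algebraic character, which must be trivial.

Suppose $\partial\neq0$. Then the fraction field of $Z$ is $K(x)$, with $\partial K=0$ and $\partial x=1$. By invariance, $\eta$ is the product of $(dx)^{\otimes2}$ and a $2$-canonical form of $K$. The valuation $x=\infty$ then has log discrepancy $-2$, which contradicts $(*)$. \fin

For $J\subseteq\Pi$, let $W_J$ be the parabolic subgroup and let $m_x^J$ be the $W_J$-orbit sums. Let $\Delta_J$ be the product of the $\Delta_\alpha$ over the positive roots in $\mathbb ZJ$, and set $Z_J:=\C[\mathbb ZJ]^{W_J}$.

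\begin{lem}\label{levi}
There is an automorphism $\phi_J$ of $S^{W_J}$ such that $\phi_J(\Delta_J)\sim\Delta'_J$ and, for every $J$-dominant $x$,
$$\phi_J(m^J_x)\in\chi(x)m_x^J+\sum_{0\neq x-z\in\mathbb NJ}\C m^J_z .$$
In particular, $\phi_J$ preserves $Z_J$.
\end{lem}
\preuve If $\zeta\in\T$ is trivial on $R$, then $t_\zeta$ fixes $\Delta$ and $\Delta'$. By Lemma \ref{unipotent}, the commutator of $\phi$ and $t_\zeta$ is trivial. So $\phi$ preserves the grading of $Z$ by $X/\mathbb ZR$.

Choose a dominant $\nu$ with stabiliser $W_J$. The graded ring of $Z$ for $\deg_\nu$ is spanned by the $m_x^J$ with $x\in X^+$, and $\mathrm{gr}\,\phi$ satisfies the displayed formula on it. If $x\in X^+$ is fixed by $W_J$, no lower term can occur, so $\mathrm{gr}\,\phi(\theta_x)=\chi(x)\theta_x$. Inverting these monomials yields $S^{W_J}$ and $\phi_J$. The initial forms of $\Delta$ and $\Delta'$ are $\Delta_J$ and $\Delta'_J$ multiplied by one and the same such monomial. \fin

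\subsection{Types $A_2$ and $G_2$.}

In the next two lemmas, $q$ and $q'$ are the parameters of $H$ and $H'$ on $J$. We set $A:=[q]+2$ and $A':=[q']+2$. These numbers are non-zero, because the divisors are reduced.

\begin{lem}\label{A2}
If $J$ has type $A_2$, then $[q]=[q']$ and $\phi_J$ is the identity on $Z_J$.
\end{lem}
\preuve Write the roots as $x_i/x_j$ with $x_1x_2x_3=1$, and let $e_1,e_2$ be the elementary symmetric functions of the $x_i$. The algebra $Z_J$ is generated by $u=e_1e_2$, $f=e_1^3$ and $g=e_2^3$, with the relation $fg=u^3$.

By Lemma \ref{levi}, we have $\phi_J(u)\in cu+\C$, $\phi_J(f)\in c_1f+\C u+\C$ and $\phi_J(g)\in c_2g+\C u+\C$. The relation forces all the lower terms to vanish, and it gives $c_1c_2=c^3$. Expanding the product that defines $\Delta_J$, we find
$$\Delta_J=u^2-A(f+g)+(A+2)(A-1)u-(A-1)^3 .$$
Thus $\phi_J(\Delta_J)=c^2\Delta_J'$. The coefficients of $f$ and $g$ give $c_1=c_2=c^2A'/A$, whence $c=A^2/A'^2$.

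Put $w=1/A$ and $w'=1/A'$. The two remaining coefficients give
$$w-2w^2=w'-2w'^2,\qquad w(1-w)^3=w'(1-w')^3 .$$
If $w\neq w'$, the first equation gives $w=\frac14+\epsilon$ and $w'=\frac14-\epsilon$ with $\epsilon\neq0$. The second then reads $4\epsilon^3=0$, a contradiction. Hence $A=A'$ and $c=c_1=c_2=1$. \fin

\begin{lem}\label{G2}
Suppose that $J$ has type $G_2$ and that both algebras have equal parameters on $J$. Then $[q]=[q']$ and $\phi_J$ is the identity on $Z_J$.
\end{lem}
\preuve Keep the above notation, with short roots $x_i^{\pm1}$. Then $Z_J=\C[p,u]$ with $p=e_1+e_2$, and $\phi_J(p)\in\C^*p+\C$. We have $\Delta_J=\Delta_{\rm long}\Delta_{\rm short}$. The two factors are irreducible and have different leading exponents, so $\phi_J$ matches them with the corresponding factors of $\Delta'_J$.

Let $v^2=q$ and $\beta=[v]$, so that $\beta^2=A$. The curve $\Delta_{\rm long}=0$ is parametrised by $(x_1,x_2,x_3)=(tv,t/v,t^{-2})$. Its normalisation is the affine line with coordinate $\xi:=1+2[t]/\beta$. On this line,
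$$p=\tfrac A4(\xi^2-1)-2,\qquad\Delta_{\rm short}=([t]-[v])([t]-[v^3])([t]^2-A).$$
So the zeros of $\Delta_{\rm short}$ form the multiset $\{3,3,-1,2A-5\}$ in the coordinate $\xi$.

The map induced by $\phi_J$ on the normalisations is affine. The formula for $p$ shows that it is multiplication by a scalar $\lambda$. Thus
$$\lambda\cdot\{3,3,-1,2A-5\}=\{3,3,-1,2A'-5\}.$$
The element $3\lambda$ is repeated. If $\lambda\neq1$, this forces $3\lambda=-1=2A'-5$. But then $-\lambda=\frac13$ is missing from the right-hand side. Hence $\lambda=1$ and $A=A'$.

So $\phi_J$ induces the identity on the curve. It preserves the span of $1,p,u$, and these functions are linearly independent on the curve. Therefore $\phi_J$ is the identity. \fin

\subsection{Types $B_2$, $B_3$ and $C_3$.}

Let $J$ have type $B_k$, with short roots $x_i^{\pm1}$, and put $y_i:=[x_i]$. Then $Z_J=\C[E_1,\dots,E_k]$, where the $E_i$ are the elementary symmetric functions of the $y_i$. The only dominant weights below the $i$-th of the weights $x_1,\ x_1x_2,\ \dots$ are the preceding ones and zero. So $\phi_J(E_i)$ is a linear combination of $1,E_1,\dots,E_i$.

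Let $q$ be the parameter of the long roots, let $a,b$ be those of the short roots, and again set $A=[q]+2\ne0$. Put
$$\ell_\sigma:=\prod_i(y_i-\sigma),\qquad C(y,y'):=y^2+y'^2-[q]yy'+[q]^2-4 .$$
Then $\Delta_J$ is the product of the irreducible polynomial $\Gamma:=\prod_{i<j}C(y_i,y_j)$ and of linear factors. These are $\ell_{[a]}\ell_{-[b]}$ if the short roots are special, and $\ell_{[a]}$ alone otherwise.

If the short roots are not special, we also have
\begin{equation}\label{line}
\phi_J(\ell_{-2})\sim\ell_{-2}.
\end{equation}
Indeed, in that case some $x\in X$ restricts to the minuscule weight of $J$. Lemma \ref{levi} gives $\phi_J(m_x^J)\sim m_x^J$, and $(m_x^J)^2$ is $\ell_{-2}$ times a $W_J$-invariant monomial.

In both cases, then, $\phi_J(\Gamma)\sim\Gamma'$ and $\phi_J(\ell_{[a]}\ell_{-[b]})\sim\ell_{[a']}\ell_{-[b']}$.

\begin{lem}\label{B2}
Suppose that $H=H(\R,q)$, $H'=H(\R',q')$ and that $J$ has type $B_2$. Then $[q]=[q']$ or $[q][q']=4$. If moreover $q\neq1$, the short root of $J$ has been halved in $\R$ if and only if it has been halved in $\R'$.
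\end{lem}
\preuve Here $\Gamma=E_1^2-AE_2+[q]^2-4$ defines a parabola with coordinate $E_1$, and $\phi_J$ acts on this coordinate by an affine map. The line $\ell_\sigma=0$ meets the parabola at the roots of
$$E_1^2-A\sigma E_1+A\sigma^2+[q]^2-4 .$$
The sum of these roots is $A\sigma$, and the square of their difference is $A([q]-2)(\sigma^2-4)$.

Put $\sigma_1=[a]$ and $\sigma_2=-[b]$, which are distinct, and let $\tau^2=([q]-2)/A$. It follows that the unordered pair of numbers
$$\tau^2\,\frac{\sigma_j^2-4}{(\sigma_1-\sigma_2)^2}\qquad(j=1,2)$$
is the same for $H$ and $H'$. This pair is $\{\tau^4,0\}$ if $(a,b)=(q,1)$, and it is $\{\tau^4/4,\tau^4/4\}$ if $(a,b)=(\sqrt q,\sqrt q)$. Pairs of different kinds agree only if $\tau=\tau'=0$. In all cases $\tau^4=\tau'^4$, which is the first assertion. \fin

\begin{lem}\label{B3}
Suppose that $J$ has type $B_3$ or $C_3$, and that the parameter $q$ of its subdiagram $A_2$ is not $1$. Then $\phi_J=t_\chi$ on $Z_J$. Moreover $\chi(\alpha)=1$ for all $\alpha\in J$, except that $\chi(\alpha)=-1$ is possible if $\alpha$ is special.
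\end{lem}
\preuve We first reduce type $C_3$ to the same coordinates. There, $Z_J$ is the fixed ring of $\C[E_1,E_2,E_3]$ under the involution $E_i\mapsto(-1)^iE_i$. The complement of the fixed line in $\C^3$ is the universal covering of the smooth locus of $\mathrm{Spec}\,Z_J$. So $\phi_J$ lifts to $\C[E_1,E_2,E_3]$. The lift is triangular, because $E_i^2\in Z_J$. Also, $\Delta_J$ is again $\Gamma$ times linear factors.

By Lemma \ref{A2}, we have $\Gamma'=\Gamma$. In both types we thus obtain an affine transformation $\Phi$ of the space of monic cubics $\prod_i(y-y_i)$ that preserves the irreducible quartic surface $\Gamma=0$. Extend $\Phi$ linearly to all polynomials in $y$ of degree at most $3$. By triangularity, it preserves degrees.

The surface is swept out by the lines
$$\{g_w\cdot(y-y_3)\mid y_3\in\C\},\qquad g_w:=y^2-wy+(w^2+[q]^2-4)/A .$$
Since it is not a quadric or a plane, it has only one ruling. So, for general $w$,
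$$\Phi(g_w)=\kappa g_{w'},\qquad\Phi(yg_w)=(y+e(w))g_{w'},$$
with $\kappa$ a non-zero constant. Comparing coefficients shows successively that $w'$ is a non-constant affine function of $w$ and that $e(w)$ is affine in $w$. The left-hand side of the second equation has degree at most $2$ in $w$, so $e$ is constant.

The $g_w$ span the polynomials of degree at most $2$. Hence $\Phi(yf)=\kappa^{-1}(y+e)\Phi(f)$ for all such $f$, and $\Phi$ acts on the roots of a cubic by $y_i\mapsto\kappa y_i-e$. This map preserves the conic $C=0$. As $q\neq\pm1$, the conic is non-degenerate with centre at the origin. So $e=0$ and $\kappa=\pm1$.

In type $C_3$, both signs act trivially on $Z_J$. In type $B_3$ with non-special short roots, (\ref{line}) forces $\kappa=1$. \fin

\section{Isomorphism classes and automorphism group of $H$.}

\subsection{Equal parameters.}

\begin{theo}\label{twodata}
Suppose that $H(\R,q)$ and $H(\R',q')$ are derived equivalent, with $R\neq\emptyset$ and $q\neq-1$. Then $q'\neq-1$, and some isomorphism $X\to X'$ carries $W$ onto $W'$. Moreover:
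\begin{enumerate}
\item if $R$ has a component not of type $A_1$ or $B_2$, then $q'=q^{\pm1}$;
\item if $R$ has a component of type $B_2$, then $q'=q^{\pm1}$ or $[q][q']=4$;
\item if $q\neq1$ and $R$ has no component of type $A_1$, then $\R\simeq\R'$.
\end{enumerate}
\end{theo}
\preuve By Corollary \ref{invariance} and Propositions \ref{star} and \ref{triangular}(1), the divisor of $\Delta'$ is non-empty and reduced. So $q'\neq-1$, and both algebras satisfy $(*)$. Proposition \ref{triangular}(2) identifies the primitive root data and puts us in the setting of Section 3.

A component not of type $A_1$ or $B_2$ has type $G_2$ or contains a subdiagram $A_2$. Thus 1 follows from Lemmas \ref{A2} and \ref{G2}, and 2 follows from Lemma \ref{B2}. Under the hypotheses of 3, each special simple root is the short root of a subdiagram $B_2$. By Lemma \ref{B2}, the same roots have been halved in $\R$ and in $\R'$. \fin

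\begin{theo}\label{main}
Let $\R$ be a root datum with $R\neq\emptyset$, and let $q,q'\in\C^*$. The following are equivalent.
\begin{enumerate}
\item $H(\R,q)$ and $H(\R,q')$ are isomorphic.
\item They are Morita equivalent.
\item They are derived equivalent.
\item Either $q'=q^{\pm1}$; or all components of $R$ have type $A_1$ and $q,q'\neq-1$; or all components have type $A_1$ or $B_2$ and $[q][q']=4$.
\end{enumerate}
In particular, for $q\neq1$, we have $H(\R,q)\simeq\C[X\rtimes W]$ if and only if $q\neq-1$ and all components of $R$ have type $A_1$.
\end{theo}
\preuve The implications $1\Rightarrow2\Rightarrow3$ are clear. Assume 3. If $q=q'=-1$, then 4 holds. Otherwise we may suppose $q\neq-1$, and Theorem \ref{twodata} gives 4. Finally, $4\Rightarrow1$ follows from Lemma \ref{iso} and Proposition \ref{exotic}, since $[q][q']=4$ and $q=-1$ imply $q'=-1$. \fin

\subsection{Unequal parameters and the action on the centre.}

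\begin{theo}\label{centre}
Suppose that $H$ and $H'$ both have positive parameters, or that both are equal parameter algebras with parameter different from $-1$. Assume that:
\begin{itemize}
\item each component of $R$ has rank at least $3$ or type $A_2$, type $G_2$ being also allowed in the equal parameter case;
\item in each component $B_n$ or $C_n$, the parameter of the subdiagram $A_{n-1}$ is not $1$.
\end{itemize}
Then the map $\phi$ given by any derived equivalence is an isomorphism of primitive based root data followed by a translation $t_\chi$, with $\chi\in\T^W$ and $t_\chi(\Delta)\sim\Delta'$. Consequently $H\simeq H'$.
\end{theo}
\preuve As before, we are in the setting of Section 3. Every simple root lies in a subdiagram $J$ to which Lemma \ref{A2}, \ref{G2} or \ref{B3} applies. So $\chi(\alpha)=1$ for non-special $\alpha$ and $\chi(\alpha)=\pm1$ for special $\alpha$, which means that $\chi\in\T^W$.

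For these $J$ we also have $t_\chi(\Delta_J)\sim\Delta'_J$. Hence $t_\chi(\Delta_\alpha)\sim\Delta'_\alpha$ for all simple roots, and so for all roots. Lemma \ref{unipotent}, applied to $t_\chi^{-1}\phi$, gives $\phi=t_\chi$. Lemma \ref{iso} gives $H\simeq H'$. \fin

\subsection{Automorphism group.}

The group $\T^W\rtimes\mathrm{Aut}(\R,\Pi)$ acts on $H(\R,q)$ by translations and diagram automorphisms. We also have the Iwahori--Matsumoto involution $\iota$, given by $T_\alpha\mapsto-qT_\alpha^{-1}$ and $\theta_x\mapsto\theta_{-x}$. The next result applies, for instance, to $GL_n$ with $n\geq3$.

\begin{theo}\label{aut}
Let $R$ be irreducible and simply laced of rank at least $2$, with $X^\vee/\mathbb ZR^\vee$ torsion-free, and let $q\neq-1$. Every Morita autoequivalence of $H=H(\R,q)$ is induced by a product of the above automorphisms. The group of outer automorphisms of $H$ is
$$\big(\T^W\rtimes\mathrm{Aut}(\R,\Pi)\big)\times\mathbb Z/2\mathbb Z .$$
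\end{theo}
\preuve Outer automorphisms embed in the group of invertible bimodules. By Theorem \ref{centre}, the latter is the semidirect product of $\T^W\rtimes\mathrm{Aut}(\R,\Pi)$ and the group of invertible bimodules that are central over $Z$.

Let $M$ be such a central bimodule. By the Skolem--Noether theorem, we may regard it as a fractional ideal of $H$. It is reflexive over $Z$, so it is determined by its localisations at height one primes. Our hypotheses make $Z$ factorial and $\p=(\Delta)$ prime. At every other height one prime, $H$ is a matrix algebra and $M$ is generated by a central element.

At $\p$, the proof of Lemma \ref{iso} shows that $H_\p$ preserves the chain
$$S_\p\supset gS_\p\supset\Delta S_\p,\qquad g=\prod_{\alpha>0}n_\alpha .$$
Both steps have length $N/2$. The stabiliser of this chain is a hereditary order of colength $N^2/4$, so it equals $H_\p$ by Proposition \ref{index}. Its invertible ideals are the powers of its radical, and the square of the radical is $\Delta H_\p$ \cite[\S39]{Rei}. So there are at most two classes of bimodules $M$.

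Let $w_0$ be the longest element of $W$. The composite of $\iota$ with the diagram automorphism $-w_0$ fixes $Z$. It transforms a character with $T_\alpha\mapsto q$ into one with $T_\alpha\mapsto-1$, so it represents a non-trivial class. The kernel therefore has order $2$ and is central. \fin

\subsection{Representations of $p$-adic groups.}

Let $G$ be a split connected reductive group over a non-archimedean local field $F$ whose residue field has $q$ elements. Let $\mathrm{Rep}\,G(F)$ be its category of smooth complex representations. We use three known facts.
\begin{itemize}
\item This category is a product of indecomposable blocks. The centre of a block has dimension at most the rank of $G$, with equality exactly for the principal series blocks \cite{Ber}.
\item The Iwahori block is the module category of $H(\R,q)$, where $\R$ is the root datum of the dual group \cite{Bor,IM}.
\item Suppose that $G$ has connected centre and that the residue characteristic avoids the small primes excluded in \cite{Roc}, or that $G=GL_n$. Then each principal series block is the module category of some $H(\R_1,q)$, where $\R_1$ is the root datum of a connected reductive subgroup of maximal rank of the dual group \cite{Roc,BK}.
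\end{itemize}

\begin{cor}\label{padic}
Let $G/F$ and $G'/F'$ be as above, where $G$ is not a torus and has no simple factor of type $A_1$. Each of the following implies that $q=q'$ and that $G$ and $G'$ have isomorphic root data.
\begin{enumerate}
\item The Iwahori blocks of $G(F)$ and $G'(F')$ are derived equivalent.
\item Both groups satisfy the hypothesis of the third fact, and $\mathrm{Rep}\,G(F)\simeq\mathrm{Rep}\,G'(F')$.
\end{enumerate}
\end{cor}
\preuve Since $q,q'>1$, we have $[q][q']>4$. So the first case follows from Theorem \ref{twodata}.

In the second case, the equivalence matches the blocks. So the ranks are equal, and the Iwahori block of $G(F)$ corresponds to a principal series block of $G'(F')$. Theorem \ref{twodata} gives $q=q'$ and $\R\simeq\R_1'$, whence $|R|\leq|R'|$. Starting instead from the Iwahori block of $G'(F')$, the first assertion of that theorem gives $|R'|\leq|R|$. Hence $\R_1'=\R'$. \fin

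\end{document}
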